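\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{MainTheorem}{Main Theorem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\Rr}{\mathcal{R}}
\newcommand{\g}[1]{\mathfrak{#1}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\scal}{scal}

\begin{document}

\title[Inhomogeneous CPC submanifolds]{Inhomogeneous submanifolds with constant principal curvatures in symmetric spaces}
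\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A submanifold is called CPC if its shape operators in all unit normal directions have the same eigenvalues with the same multiplicities. We construct what are, to our knowledge, the first inhomogeneous CPC submanifolds of symmetric spaces of non-compact type. They are complete and volume-minimizing, have non-constant scalar curvature, occur in every codimension $\geq 2$, and come in families with arbitrarily many parameters. We characterize them, without any symmetry assumption, among the CPC submanifolds of complex and quaternionic Grassmannians whose normal vectors have rank one. They also give a non-isoparametric hypersurface with constant principal curvatures in a homogeneous space. Finally, we prove that every CPC submanifold of any symmetric space extends to a complete one and is determined by a finite jet.
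\end{abstract}

\maketitle

\section{Introduction}

Consider a submanifold $P$ of a Riemannian manifold $M$. Following Berndt and Sanmart\'in-L\'opez \cite{BS}, we call $P$ a \emph{CPC submanifold} if the characteristic polynomial of the shape operator $\Ss_\xi$ is the same for all unit normal vectors $\xi$ at all points of $P$. Comparing $\xi$ with $-\xi$ shows that $P$ is austere in the sense of \cite{HL82}, and in particular minimal. The class contains the totally geodesic submanifolds and the singular orbits of cohomogeneity one actions. By a theorem of Ge and Tang \cite{GT14}, it also contains the focal submanifolds of isoparametric families with constant principal curvatures.

The basic question about a condition of this kind is whether it forces homogeneity. In spheres it does not, as the Clifford examples of Ferus, Karcher and M\"unzner \cite{FKM81} show. In real hyperbolic spaces it does, since by Cartan's work \cite{Ca38} every CPC submanifold is totally geodesic.

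For the other symmetric spaces of non-compact type the evidence has pointed towards homogeneity. These spaces contain many inhomogeneous isoparametric hypersurfaces \cite{DD13,Do15,DS24}, some even with constant principal curvatures \cite{DD13,DDR21}, but the focal submanifolds of all these examples are homogeneous. The CPC submanifolds found in \cite{BS} do not come from cohomogeneity one actions, but they too are orbits of solvable groups. To our knowledge, no inhomogeneous CPC submanifold of a symmetric space of non-compact type has been found. We refer to \cite{DDS21} for a survey, and to \cite{CD26,SS25} for recent work in the homogeneous setting.

In this paper we study CPC submanifolds without assuming homogeneity, and we show that homogeneity can fail, even intrinsically.

Let $\FF\in\{\C,\HH\}$, $d=\dim_\R\FF$ and $p,q\geq 2$. Let $\FF^{p,q}$ be a right $\FF$-vector space with a non-degenerate Hermitian form $\langle\cdot,\cdot\rangle$ that has $p$ negative and $q$ positive squares. The set $M_{p,q}$ of negative definite $p$-dimensional subspaces $\Pi$ of $\FF^{p,q}$ is the symmetric space $SU_{p,q}/S(U_pU_q)$ or $Sp_{p,q}/Sp_pSp_q$. We scale its metric so that the minimum of the sectional curvature is $-4$. Tangent vectors at $\Pi$ are $\FF$-linear maps $\Pi^\perp\to\Pi$, so each of them has a rank. Changing the sign of the form and replacing $\Pi$ by $\Pi^\perp$ identifies $M_{p,q}$ with $M_{q,p}$.

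Choose $z\in\FF^{p,q}$ with $\langle z,z\rangle=1$. Let $W$ be a \emph{real} subspace of $z^\perp$ of dimension $m<dp$ that is isotropic, that is, $\langle w,w'\rangle=0$ for all $w,w'\in W$. We write $W\FF$ for its $\FF$-linear span and define
\[
P_W=\{\Pi\in M_{p,q} : \Pi\perp z+w \text{ for some } w\in W\}.
\]

\begin{MainTheorem}
With this notation the following statements hold.
\begin{itemize}
\item[{\rm (I)}] $P_W$ is a properly embedded, volume-minimizing CPC submanifold of $M_{p,q}$ of codimension $dp-m$, diffeomorphic to a Euclidean space. Its principal curvatures are $1$, $-1$ and $0$, with multiplicities $m$, $m$ and $dp(q-1)-m$. Its non-zero normal vectors have rank one.
\item[{\rm (II)}] The following conditions are equivalent:
\begin{itemize}
\item[{\rm (i)}] $P_W$ is an orbit of a group of isometries of $M_{p,q}$;
\item[{\rm (ii)}] $P_W$ has constant scalar curvature;
\item[{\rm (iii)}] $W$ contains an $\FF$-subspace of $\FF$-codimension at most one in $W\FF$.
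\end{itemize}
If they fail, then the tubes around $P_W$ are not isoparametric.
\item[{\rm (III)}] Conversely, let $P$ be a connected CPC submanifold of $M_{p,q}$ of codimension greater than $d(|p-q|+1)$ whose non-zero normal vectors have rank one. Then, after identifying $M_{p,q}$ with $M_{q,p}$ if necessary, $P$ is an open part of $P_W$ for some $z$ and $W$.
\end{itemize}
\end{MainTheorem}

The bound in (III) is the dimension of the boundary component $\FF H^{|p-q|+1}$ of $M_{p,q}$. It excludes the canonical extensions of submanifolds of this hyperbolic space. A more precise statement is Proposition~\ref{prop:classification}, which for $p<q$ applies to the inhomogeneous examples of every codimension.

Condition (iii) already fails for the real span of two $\FF$-independent vectors. The smallest example is easy to write down. Realize $SU_{2,3}/S(U_2U_3)$ as the domain of complex $2\times3$ matrices $(x\,|\,Y)$ of operator norm less than one, where $x$ is the first column. Then
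\begin{equation}\label{eq:smallest}
\{(x\,|\,Y) : (\id-Y)^{-1}x\in\R^2\}
\end{equation}
is an inhomogeneous CPC submanifold of codimension two. In general we obtain the following.

\begin{corollary}\label{cor:existence}
Complete CPC submanifolds with non-constant scalar curvature exist in $SU_{p,q}/S(U_pU_q)$ and in $Sp_{p,q}/Sp_pSp_q$ whenever $2\leq p\leq q$ and $q\geq3$, and also in $E_6^2/SU_6Sp_1$. If $p<q$, they exist in $M_{p,q}$ in every codimension from $2$ to $dp-2$. In the quaternionic case there are families of congruence classes of them, all with the same principal curvatures, that depend on $2\min\{p,q-1\}-3$ real parameters.
\end{corollary}

The examples also bear on the question whether a hypersurface with constant principal curvatures has to be isoparametric. Rodr\'iguez-V\'azquez \cite{RV19} gave a counterexample in an inhomogeneous conformally flat manifold. We obtain one in a homogeneous space.

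\begin{corollary}\label{cor:hypersurface}
There is an $11$-dimensional homogeneous Riemannian manifold containing a properly embedded minimal hypersurface that has constant principal curvatures and is not isoparametric.
\end{corollary}

Our last result limits the flexibility of CPC submanifolds in general. For hypersurfaces of spheres, the extension statement is due to M\"unzner \cite{Mu80}.

\begin{theorem}\label{thm:complete}
Let $P$ be a connected smooth submanifold of a Riemannian symmetric space $M$. Assume that $P$ is a CPC submanifold or a hypersurface with constant principal curvatures, and let $g$ be the number of distinct principal curvatures. Then $P$ is real analytic and is an open part of a complete immersed submanifold with the same property. Among the submanifolds with this property and these principal curvatures, the germ of $P$ at a point is determined by its jet of order $\max\{g,2\}$.
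\end{theorem}

We do not classify all CPC submanifolds. In particular, we do not decide whether inhomogeneous ones exist in non-compact symmetric spaces of rank one, or whether the ambient space in Corollary~\ref{cor:hypersurface} can be symmetric.

The idea of the construction is the following. The submanifold $P_W$ is ruled by totally geodesic copies of $M_{p,q-1}$. For $p=1$ the same definition gives the ruled hypersurface of Lohnherr and Reckziegel \cite{LR99} and some of the homogeneous submanifolds in \cite{BB01,DD13}. The principal curvatures of $P_W$ depend only on lengths of vectors in $W$, so they do not see how $W$ lies with respect to the complex or quaternionic structure. The ambient curvature does see this position, and in higher rank the position changes along the rulings.

Section~\ref{sec:prelim} collects the facts we need about Grassmannians. In Section~\ref{sec:construction} we compute the shape operator of an arbitrary ruled submanifold and deduce the CPC property of $P_W$. Section~\ref{sec:classification} contains the proof of (III). In Section~\ref{sec:description} we decide which examples are homogeneous and prove Corollary~\ref{cor:existence}. Section~\ref{sec:further} deals with tubes, volume and Corollary~\ref{cor:hypersurface}. Theorem~\ref{thm:complete} is proved in Section~\ref{sec:complete}, which is independent of the other sections.

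\section{Preliminaries}\label{sec:prelim}

Hermitian forms are conjugate-linear in the first argument, and $ab^*$ denotes the map $v\mapsto a\langle b,v\rangle$. We write $M=M_{p,q}$ and denote by $G$ the unitary group of $\FF^{p,q}$.

Fix $\Pi\in M$ and decompose vectors as $v=v_-+v_+$ with $v_-\in\Pi$ and $v_+\in\Pi^\perp$. The Hermitian form $(v,v')=\langle v_+,v'_+\rangle-\langle v_-,v'_-\rangle$ is positive definite. We write $|\cdot|$ for its norm, so that
\begin{equation}\label{eq:norms}
\langle v,v\rangle=|v_+|^2-|v_-|^2 .
\end{equation}
All these objects depend on $\Pi$.

For $Z\in\Hom_\FF(\Pi^\perp,\Pi)$ of operator norm less than one, define $\Pi_Z\in M$ by
\begin{equation}\label{eq:chart}
\Pi_Z^\perp=\{v+Zv : v\in\Pi^\perp\}.
\end{equation}
This is a chart of $M$, and it identifies $T_\Pi M$ with $\Hom_\FF(\Pi^\perp,\Pi)$. The Riemannian metric at $\Pi$ is $Z\cdot Z'=\re\tr(Z^\dagger Z')$, where $\dagger$ is the adjoint with respect to $(\cdot,\cdot)$. For $x\in\Pi$ and $v\in\Pi^\perp$ we have
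\begin{equation}\label{eq:pairing}
Z\cdot(xv^*)=\re(Zv,x),\qquad |xv^*|=|x|\,|v|.
\end{equation}
The geodesic symmetry at $\Pi$ is $Z\mapsto-Z$, so the Christoffel symbols of the chart vanish at $Z=0$. Hence second fundamental forms at $\Pi$ can be computed in this chart as in a Euclidean space.

The space $M$ is Einstein, and its curvature tensor $R$ is given by the standard formula
\[
\Rr_ZY:=-R(Y,Z)Z=YZ^\dagger Z+ZZ^\dagger Y-2ZY^\dagger Z .
\]
The unit tangent vectors of rank one at $\Pi$ are the vectors $\xi=xz^*$ with unit vectors $x\in\Pi$ and $z\in\Pi^\perp$. The identity component of the isometry group acts transitively on the unit tangent vectors of rank one. Put $E=\Pi^\perp\cap z^\perp$ and $\Pi'=\Pi\cap x^\perp$. The curvature formula gives
\begin{equation}\label{eq:jacobi}
\Rr_\xi=
\begin{cases}
0&\text{on }\R\xi\oplus\Hom_\FF(E,\Pi'),\\
1&\text{on }\Hom_\FF(z\FF,\Pi')\oplus\Hom_\FF(E,x\FF),\\
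4&\text{on }x(\im\FF)z^*.
\end{cases}
\end{equation}
In particular, if $x,y\in\Pi$ are unit vectors with $\re(x,y)=0$, then the sectional curvature satisfies
\begin{equation}\label{eq:sectional}
K(xz^*,yz^*)=-1-3\,|\im(x,y)|^2 .
\end{equation}

We will need two facts about real subspaces in general position.

\begin{lemma}\label{lem:generic}
Let $U$ be a real subspace of a finite-dimensional $\FF$-vector space $H$.
\begin{enumerate}[{\rm (i)}]
\item The $\FF$-linear maps $\varphi\colon H\to\FF^j$ for which $\varphi|_U$ is injective or surjective form an open and dense set.
\item Assume that $H$ has a non-degenerate Hermitian form that admits isotropic $\FF$-subspaces of dimension $r$. If $\dim_\R U<dr$, then one of these subspaces, say $I'$, satisfies $U\cap I'^\perp=\{0\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the following observation. Let $\varphi_t$ be a smooth family of real linear maps on $U$, and let $w\in\ker\varphi_0$ satisfy $\dot\varphi_0(w)\notin\varphi_0(U)$. Then $\varphi_t$ has larger rank than $\varphi_0$ for small $t\neq0$.

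(i): The maps for which $\varphi|_U$ has the largest rank that occurs form the complement of a proper real algebraic subset. Suppose that such a map is neither injective nor surjective on $U$. Choose $0\neq w\in U\cap\ker\varphi$ and an $\FF$-linear map $\psi$ with $\psi(w)\notin\varphi(U)$. Then $\varphi+t\psi$ has larger rank on $U$, a contradiction.

(ii): Choose a basis $v_1,\dots,v_r$ of an isotropic subspace $I'$ so that
\[
\varphi\colon U\to\FF^r,\qquad w\mapsto(\langle v_1,w\rangle,\dots,\langle v_r,w\rangle),
\]
has the largest possible rank. Suppose that $0\neq w\in\ker\varphi$. Then $\varphi(U)$ has real codimension at least two, so there is $v\in I'\setminus\R w$ with $\re\langle v,U\rangle=0$. Move the basis by $\exp(tX)$, where $X=ab^*-ba^*$ with $a,b\in H$. By the observation,
\[
0=\re\langle Xv,w\rangle=\re\big\langle a,\;w\langle v,b\rangle-v\langle w,b\rangle\big\rangle .
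\]
Thus $w\langle v,b\rangle=v\langle w,b\rangle$ for all $b$. Taking $\langle v,b\rangle=1$, we get $w=vc$ with $c=\langle w,b\rangle=\bar c$. So $c$ is real, which contradicts $v\notin\R w$.
\end{proof}

\section{Construction of ruled CPC submanifolds}\label{sec:construction}

Let $\mathcal L$ be the manifold of positive definite $\FF$-lines in $\FF^{p,q}$. For $\ell\in\mathcal L$ the set
\[
F_\ell=\{\Pi\in M:\Pi\perp\ell\}
\]
is a totally geodesic copy of $M_{p,q-1}$. Let $L$ be a submanifold of $\mathcal L$ of dimension $m<dp$, and consider the projection
\[
\widehat L=\{(\ell,\Pi):\ell\in L,\ \Pi\in F_\ell\}\to M,\qquad(\ell,\Pi)\mapsto\Pi .
\]

Fix $\ell=z\FF\in L$ with $\langle z,z\rangle=1$. Near $\ell$ we can parametrize $L$ by $w\mapsto(z+y(w))\FF$, where $w$ lies in an $m$-dimensional real subspace $W$ of $z^\perp$, $y(w)\in z^\perp$, and
\begin{equation}\label{eq:L}
y(w)=w+\tfrac12 n(w,w)+O(\|w\|^3).
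\end{equation}
Here $n$ is a symmetric real bilinear map with values in a real complement of $W$ in $z^\perp$, and $\|\cdot\|$ is any fixed norm. For the moment $W$ need not be isotropic.

For $\Pi\in F_\ell$ we put $E=\Pi^\perp\cap z^\perp$ and write $Z\in T_\Pi M$ as a pair $(x,Y)$, where $x=Zz\in\Pi$ and $Y=Z|_E\in\Hom_\FF(E,\Pi)$. Let $W_-=\{w_-:w\in W\}$, and let $V$ be the orthogonal complement of $W_-$ in $\Pi$ with respect to $\re(\cdot,\cdot)$.

\begin{proposition}\label{prop:shape}
The projection $\widehat L\to M$ is an immersion at $(\ell,\Pi)$ if and only if $w\mapsto w_-$ is injective on $W$. In this case the tangent space is $W_-\oplus\Hom_\FF(E,\Pi)$ and the normal space is $\{xz^*:x\in V\}$. The shape operator with respect to a unit normal vector $\xi=xz^*$ is
\[
\Ss_\xi=\begin{pmatrix}D_x&C_x^{\,t}\\ C_x&0\end{pmatrix},\qquad C_xw_-=-xw_+^*,\qquad \re(D_xw_-,w_-)=\re(n(w,w)_-,x).
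\]
The endomorphism $\Gamma=C_x^{\,t}C_x$ of $W_-$ does not depend on $x$. It satisfies
\begin{equation}\label{eq:Gamma}
\re(\Gamma w_-,w_-)=|w_-|^2+\langle w,w\rangle,
\end{equation}
and
\begin{equation}\label{eq:charpoly}
\det(t-\Ss_\xi)=t^{dp(q-1)-m}\det(t^2-tD_x-\Gamma).
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{eq:chart}, we have $z+y\perp\Pi_Z$ if and only if $Z(z+y_+)=y_-$. In the chart \eqref{eq:chart}, the projection is therefore
\[
(w,Y)\mapsto\big(y(w)_--Yy(w)_+,\;Y\big)=(w_-,Y)+\tfrac12\big(n(w,w)_--2Yw_+,\;0\big)+\cdots,
\]
where the omitted terms have order at least three. The linear part gives the assertions about the tangent and normal spaces. By \eqref{eq:pairing}, the quadratic part gives
\[
\Ss_\xi(w_-,Y)\cdot(w_-,Y)=\re(n(w,w)_-,x)-2\,Y\cdot(xw_+^*),
\]
which is the stated block form. Since $|C_xw_-|=|w_+|$, equation \eqref{eq:Gamma} follows from \eqref{eq:norms}. Taking the Schur complement of the lower right block of $t-\Ss_\xi$ gives \eqref{eq:charpoly}.
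\end{proof}

For $w\in z^\perp$ we consider the element $X_w=wz^*-zw^*$ of the Lie algebra of $G$. It satisfies
\begin{equation}\label{eq:Xw}
X_wz=w,\qquad X_wv=-z\langle w,v\rangle\quad\text{for }v\in z^\perp .
\end{equation}

\begin{proposition}\label{prop:CPC}
Let $W\subset z^\perp$ be an isotropic real subspace of dimension $m<dp$. Then $P_W$ is a properly embedded submanifold of codimension $dp-m$, diffeomorphic to $W\times M_{p,q-1}$. Every unit normal vector $\xi$ has rank one, and
\[
\det(t-\Ss_\xi)=t^{dp(q-1)-m}(t^2-1)^m .
\]
\end{proposition}

\begin{proof}
The set $P_W$ is the image of $\widehat L$ for $L=\{(z+w)\FF:w\in W\}$. By \eqref{eq:Xw},
\begin{equation}\label{eq:translation}
\exp(X_w)(z+w')=z+w+w'\qquad\text{for }w,w'\in W .
\end{equation}
So the isometries $\exp(X_w)$ preserve $P_W$ and permute the rulings transitively. In particular $\widehat L\cong W\times F_{z\FF}$, and it suffices to compute at points $\Pi\in F_{z\FF}$.

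At such a point $n=0$, and $|w_+|=|w_-|$ for $w\in W$ by \eqref{eq:norms}. Hence $w\mapsto w_-$ is injective, $D_x=0$ and $\Gamma=\id$. Proposition~\ref{prop:shape} shows that $\widehat L\to M$ is an immersion with the stated normal vectors and characteristic polynomial.

Now let $\Pi$ be any point with $\Pi\perp z+w$. With respect to this point we have $w_-=-z_-$. This determines $w\in W$ and gives $|w|^2=2|z_-|^2$. Thus $w$ stays bounded when $\Pi$ stays in a compact set, and the immersion is injective and proper.
\end{proof}

This proves part (I) of the Main Theorem, except for the volume-minimizing property, which is Proposition~\ref{prop:minimizing}.

\section{The classification}\label{sec:classification}

We first show that the hypothesis on the normal vectors produces a ruling. This step does not use the CPC property.

\begin{lemma}\label{lem:ruled}
Let $P$ be a submanifold of $M$ of codimension $k$ whose non-zero normal vectors have rank one. Assume that at some point two non-zero normal vectors have different images. Then, near this point, $P$ is the embedded image of an open subset of $\widehat L$, where $L$ is a submanifold of $\mathcal L$ of dimension $dp-k$.
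\end{lemma}

\begin{proof}
If two maps of rank one have different kernels and different images, then their sum has rank two. So the two given normal vectors have the same kernel. Any other non-zero normal vector differs in its image from one of them, and hence has this kernel too. The same holds at nearby points. After shrinking $P$, we get a smooth map $\Pi\mapsto\ell(\Pi)=z\FF\subset\Pi^\perp$, with $z$ a smooth unit section, such that all normal vectors have the form $xz^*$. In particular $\mathcal D=\Hom_\FF(E,\Pi)$ is contained in $T_\Pi P$.

The Levi-Civita connection of $M$ is induced by the natural connections on the tautological bundles with fibers $\Pi$ and $\Pi^\perp$. By \eqref{eq:chart}, the $\Pi$-component of $dz(Z)$ is $Zz$, which vanishes precisely for $Z\in\mathcal D$. For $Y\in\mathcal D$ let $\tau(Y)$ be the $E$-component of $dz(Y)$. If $\xi=xz^*$ is a normal field, then the restriction of $\nabla_Y\xi$ to $E$ is $x\tau(Y)^*$. Therefore
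\[
\Ss_\xi Y\cdot Y'=-\re(Y'\tau(Y),x)\qquad\text{for }Y,Y'\in\mathcal D .
\]
This expression is symmetric in $Y$ and $Y'$. If $x\neq0$ and the image of $Y$ lies in $\Pi\cap x^\perp$, it thus vanishes for all $Y'$, and so $\tau(Y)=0$.

We apply this to two normal vectors $x_1z^*$ and $x_2z^*$ with $x_1\FF\neq x_2\FF$. The hyperplanes $\Pi\cap x_1^\perp$ and $\Pi\cap x_2^\perp$ span $\Pi$, so $\tau=0$. Hence the kernel of $d\ell$ is exactly $\mathcal D$, and $\ell$ has constant rank $dp-k$. Locally its image is a submanifold $L$, and $\Pi\mapsto(\ell(\Pi),\Pi)$ embeds $P$ into the manifold $\widehat L$ of the same dimension.
\end{proof}

\begin{proposition}\label{prop:classification}
Let $P$ be a connected CPC submanifold of $M_{p,q}$ that satisfies the assumptions of Lemma~\ref{lem:ruled}. If $k>d(p-q+1)$, then $P$ is an open part of some $P_W$.
\end{proposition}

\begin{proof}
Let $L$ be as in Lemma~\ref{lem:ruled}. Put $m=dp-k$ and $r=\min\{p,q-1\}$, so that $m<dr$. Fix $\ell=z\FF\in L$ and use the notation of Section~\ref{sec:construction}. We claim that
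\begin{equation}\label{eq:claim}
n=0\qquad\text{and}\qquad\langle w,w\rangle=0\ \text{ for all }w\in W .
\end{equation}
We may assume that $m>0$.

Let $\Omega\subset F_\ell$ be the set where $w\mapsto w_-$ is injective on $W$. On $\Omega$ we consider the functions
\[
f_1=\det\Gamma,\qquad f_2=2k\tr\Gamma+\sum_{a=1}^k\tr D_{x_a}^2,
\]
where $x_1,\dots,x_k$ is an orthonormal basis of $V$. By \eqref{eq:charpoly}, $f_1$ is up to sign a coefficient of the characteristic polynomial of $\Ss_\xi$. The function $f_2$ is the squared length of the second fundamental form. So both are constant on a non-empty open subset of $\Omega$. Each of them is a real analytic function on the connected manifold $F_\ell$ divided by a power of the Gram determinant of the form $|w_-|^2$ on $W$. Hence both are constant on all of $\Omega$.

We find the constants by going to infinity in $F_\ell$. By Lemma~\ref{lem:generic}(ii) there is an isotropic $\FF$-subspace $I'\subset z^\perp$ of dimension $r$ with $W\cap I'^\perp=\{0\}$. Choose a Witt decomposition $z^\perp=I\oplus I'\oplus H_0$, where $I$ is isotropic and dual to $I'$. Every non-zero $w\in W$ then has a non-zero component $w_I$ in $I$. Let $g_s\in G$ be multiplication by $s$ on $I$, by $s^{-1}$ on $I'$, and the identity on $H_0\oplus z\FF$. Fix $\Pi_1\in F_\ell$ and put $\Pi_s=g_s^{-1}\Pi_1$.

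As $s\to\infty$ we have $s^{-1}g_sw\to w_I$, and a non-zero isotropic vector has a non-zero projection onto $\Pi_1$. So there are constants $c,c'>0$ such that, with respect to $\Pi_s$ and for large $s$,
\[
|w_-|\geq cs\|w\|,\qquad |n(w,w)_-|\leq c's\|w\|^2\qquad\text{for all }w\in W .
\]
Thus $\Pi_s\in\Omega$, and Proposition~\ref{prop:shape} gives $\Gamma=\id+O(s^{-2})$ and $D_{x_a}=O(s^{-1})$. We conclude that $f_1=1$ and $f_2=2km$ on $\Omega$.

Since $\Gamma$ is positive semidefinite with determinant one, we have $\tr\Gamma\geq m$, with equality only for $\Gamma=\id$. The value of $f_2$ now forces $\Gamma=\id$ and $D_{x_a}=0$ throughout $\Omega$. By \eqref{eq:Gamma}, the first identity says that $\langle w,w\rangle=0$ on $W$. The second says that $n(w,w)_-\in W_-$ for all $\Pi\in\Omega$. Suppose that $n(w,w)\neq0$. Then $U=W\oplus\R n(w,w)$ has dimension $m+1\leq dp$. Apply Lemma~\ref{lem:generic}(i) to the maps $z^\perp\to\FF^p$ given by pairing with a basis of a point of $\Omega$; these form an open set. We find $\Pi\in\Omega$ such that $v\mapsto v_-$ is injective on $U$, a contradiction. This proves \eqref{eq:claim}.

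The manifold $\mathcal L$ is a pseudo-Riemannian symmetric space of $G$. In the chart $y\mapsto(z+y)\FF$ its symmetry at $\ell$ is $y\mapsto-y$, so $n$ represents the second fundamental form of $L$ at $\ell$. Since $\ell$ was arbitrary, $L$ is totally geodesic. Hence $\{X_w:w\in W\}$ is a Lie triple system.

Let $v,w\in W$. By \eqref{eq:claim}, the scalar $\langle v,w\rangle$ is imaginary, and \eqref{eq:Xw} gives
\[
[[X_v,X_w],X_w]\,z=2w\langle v,w\rangle-w\langle w,v\rangle=3w\langle v,w\rangle .
\]
So $w\langle v,w\rangle\in W$. Using \eqref{eq:claim} again,
\[
0=\re\big\langle v,w\langle v,w\rangle\big\rangle=-|\langle v,w\rangle|^2 .
\]
Thus $W$ is isotropic. Near $\ell$, the submanifold $L$ consists of the points $\exp(X_w)\ell=(z+w)\FF$ with $w\in W$. Therefore an open subset of $P$ lies in $P_W$. Finally, $P$ is connected and, being minimal, real analytic, and $P_W$ is a closed analytic submanifold of the same dimension. So $P$ is an open part of $P_W$.
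\end{proof}

We can now prove part (III) of the Main Theorem. There the codimension exceeds $d$, so at a given point the non-zero normal vectors cannot all have both the same kernel and the same image. The identification of $M_{p,q}$ with $M_{q,p}$ replaces each tangent vector by its adjoint. We may therefore assume that two of the images differ, and Proposition~\ref{prop:classification} applies.

\section{Description of the examples}\label{sec:description}

Let $P$ be a minimal submanifold of codimension $k$ of an Einstein manifold $M$ with Einstein constant $\rho$. Let $h$ be its second fundamental form and $\xi_1,\dots,\xi_k$ an orthonormal basis of a normal space. The Gauss equation gives
\begin{equation}\label{eq:gauss}
\scal_P=(\dim M-2k)\rho-|h|^2+\sum_{a\neq b}K(\xi_a,\xi_b).
\end{equation}
For a CPC submanifold only the last sum can vary.

For a real subspace $U$ of an $\FF$-vector space with a positive definite Hermitian form $\beta$, we define
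\[
\kappa_\beta(U)=\sum_{a,b}|\im\beta(u_a,u_b)|^2,
\]
where $(u_a)$ is a basis of $U$ that is orthonormal for $\re\beta$. Equivalently, $\kappa_\beta(U)=\sum_J|\pr_UJ\pr_U|^2$, where $J$ runs over the right multiplications by the $d-1$ standard imaginary units and the norm is the Hilbert--Schmidt norm. Each $J$ is orthogonal and skew-symmetric, so
\[
\dim U-|\pr_UJ\pr_U|^2=|\pr_{U^\perp}J\pr_U|^2=\dim U^\perp-|\pr_{U^\perp}J\pr_{U^\perp}|^2 ,
\]
where $U^\perp$ is the real orthogonal complement. Hence $\kappa_\beta(U)-\kappa_\beta(U^\perp)$ depends only on the dimensions.

Now let $W$ be isotropic and put $I=W\FF$. For $\Pi\in F_{z\FF}$, the formula $\beta_\Pi(v,v')=(v_-,v'_-)$ defines a positive definite Hermitian form on $I$. From \eqref{eq:sectional}, \eqref{eq:gauss} and the preceding remark we get
\begin{equation}\label{eq:scal}
\scal_{P_W}(\Pi)=c-3\kappa_{\beta_\Pi}(W),
\end{equation}
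where $c$ depends only on $d$, $p$, $q$ and $m$. By Witt's theorem, every $\FF$-linear automorphism of $I$ extends to an element of $G$ fixing $z$. So every positive definite Hermitian form on $I$ occurs as $\beta_\Pi$.

For example, \eqref{eq:smallest} is the submanifold $P_W$ for $W=\{(a,a):a\in\R^2\}\subset\C^2\oplus\C^2=\Pi\oplus E$. Here $\rho=-10$, and the scalar curvature is $-90-6\cos^2\varphi$. The angle $\varphi$ is the K\"ahler angle of the normal plane, and it takes all values in $(0,\pi/2]$.

\begin{proposition}\label{prop:homogeneity}
Conditions {\rm (i)}, {\rm (ii)} and {\rm (iii)} in the Main Theorem are equivalent.
\end{proposition}

\begin{proof}
Clearly (i) implies (ii).

Assume (ii). Then $\kappa_\beta(W)$ does not depend on the form $\beta$ on $I$. Let $r=\dim_\FF I$; we may assume that $r\geq2$. For a flag $\{0\}=I_0\subset I_1\subset\dots\subset I_r=I$ of $\FF$-subspaces with $\dim_\FF I_j=j$, put
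\[
m_j=\dim_\R(W\cap I_j)-\dim_\R(W\cap I_{j-1})\in\{0,\dots,d\},
\]
so that $\sum_jm_j=m$. Choose a basis $v_1,\dots,v_r$ adapted to the flag and a form $\beta$ for which it is orthonormal, and define $g_s\in GL(I)$ by $g_sv_j=s^jv_j$. As $s\to\infty$, the subspace $g_sW$ converges to a sum $\bigoplus_jv_jW_j$, where $W_j\subset\FF$ is a real subspace of dimension $m_j$. Two real-orthonormal vectors $u,u'$ in one $\FF$-line satisfy $|\im\beta(u,u')|=1$. Therefore
\[
\lim_{s\to\infty}\kappa_{g_s^*\beta}(W)=\lim_{s\to\infty}\kappa_\beta(g_sW)=\sum_jm_j(m_j-1),
\]
and $\sum_jm_j^2$ is the same for all flags.

Among the sequences in $\{0,\dots,d\}^r$ with sum $m$, the sum of squares is maximal precisely for those with at most one entry different from $0$ and $d$. By Lemma~\ref{lem:generic}(i) there is a flag for which every projection $W\to I/I_j$ is injective or surjective, and its sequence is of this kind. Consequently, for \emph{every} flag at most one $m_j$ differs from $0$ and $d$.

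Take first a flag generated by an $\FF$-basis of $I$ contained in $W$. Then all $m_j$ are positive, so $m>d(r-1)$. It follows that all $m_j$ are positive for every flag, and so at most one of them is less than $d$.

Each real linear functional on $I$ has the form $\re\psi$ for a unique $\FF$-linear functional $\psi$. Suppose that $\re\psi_1$ and $\re\psi_2$ vanish on $W$, where $\psi_1$ and $\psi_2$ are non-zero and have different kernels. A flag with $I_{r-1}=\ker\psi_1$ and $I_{r-2}=\ker\psi_1\cap\ker\psi_2$ then has $m_r<d$ and $m_{r-1}<d$, which is impossible. So either $W=I$, or all these functionals have the same kernel, which is then contained in $W$. This proves (iii).

Assume (iii). If $W=\{0\}$, then $P_W=F_{z\FF}$ is homogeneous. Otherwise, let $I'\subset W$ be an $\FF$-hyperplane of $I$ and extend $I'\subset I$ to a maximal flag of isotropic $\FF$-subspaces of $z^\perp$. Let $AN$ be the solvable part of the corresponding Iwasawa decomposition of the unitary group of $z^\perp$. It acts transitively on $F_{z\FF}$. It preserves $I'$ and $I$ and acts on $I/I'$ by real scalars, so it preserves $W$ and hence $P_W$. Together with the isometries in \eqref{eq:translation}, it generates a group that acts transitively on $P_W$.
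\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:existence}]
Put $r=\min\{p,q-1\}\geq2$ and let $v_1,\dots,v_r$ be a basis of an isotropic $\FF$-subspace of $z^\perp$. Consider $W=\bigoplus_jv_jW_j$ with real subspaces $W_j\subset\FF$, where $W_1$ and $W_2$ are neither $\{0\}$ nor $\FF$. Then (iii) fails, so $P_W$ has non-constant scalar curvature. The dimension of $W$ can be any integer from $2$ to $dr-2$. If $p<q$, then $r=p$, and we get all codimensions from $2$ to $dp-2$.

Next let $\FF=\HH$ and $W_j=\R+\R u_j$, where $u_1,\dots,u_r$ are imaginary unit quaternions. An imaginary unit quaternion $u$ satisfies $W\cap Wu\neq\{0\}$ if and only if $u=\pm u_j$ for some $j$. Suppose that $g\in G$ maps $P_W$ onto another submanifold $P_{W'}$ of this type. At a point of the ruling $F_\ell$, the line $\ell$ is the orthogonal complement in $\Pi^\perp$ of the kernel of the normal vectors. So $g$ maps $\{(z+w)\HH:w\in W\}$ onto $\{(z+w')\HH:w'\in W'\}$. By \eqref{eq:translation} we may assume that $gz=zc$ with $|c|=1$, and then $W'=(gW)\bar c$. Hence the subset $\{\R u_1,\dots,\R u_r\}$ of $\R P^2$, taken up to $SO_3$, is an invariant of $P_W$ under $G$. It depends on $2r-3$ parameters. The group $G$ induces a subgroup of finite index in the isometry group of $M$, so the congruence classes depend on $2r-3$ parameters as well.

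Finally, we use the canonical extension method of \cite{BT13,Do15}. The space $M'=E_6^2/SU_6Sp_1$ has restricted root system $F_4$, with multiplicity $1$ for the long roots and $2$ for the short roots. The subdiagram $\Phi$ of type $C_3$ determines a totally geodesic boundary component $B$, homothetic to $SU_{3,3}/S(U_3U_3)$, and a parabolic subgroup with Langlands decomposition $M_\Phi A_\Phi N_\Phi$. The map $A_\Phi N_\Phi\times B\to M'$ is a diffeomorphism, and the orbits of $A_\Phi N_\Phi$ meet $B$ orthogonally. Take an inhomogeneous $P_W\subset B$ and put $P'=A_\Phi N_\Phi\cdot P_W$. This is a properly embedded submanifold, and it suffices to study it at points $o\in P_W$. There $P'$ and $P_W\subset B$ have the same normal space.

Let $\g k\oplus\g p$ be the Cartan decomposition at $o$, and let $\xi\in\g p$ be a unit normal vector. The Killing field induced by $Y\in\g a_\Phi\oplus\g n_\Phi$ is tangent to $P'$. At $o$ it has value $Y_{\g p}$ and covariant derivative $\ad(Y_{\g k})$, so $\Ss_\xi Y_{\g p}=[\xi,Y_{\g k}]=[\xi,Y]_{\g p}$. Thus the principal curvatures of $P'$ are those of $P_W$ together with the eigenvalues of $\ad(\xi)$ on $\g a_\Phi\oplus\g n_\Phi$. All unit normal vectors of $P_W$ have rank one, so they are conjugate under $M_\Phi$, which normalizes $\g a_\Phi\oplus\g n_\Phi$. Hence $P'$ is a CPC submanifold. By \eqref{eq:gauss}, its scalar curvature is not constant.
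\end{proof}

\section{Further geometric properties}\label{sec:further}

We now study the geometry transverse to $P_W$. The first two results finish the proof of the Main Theorem.

Let $\xi$ be a unit normal vector of $P_W$, and let $T$ and $\nu$ be the tangent and normal spaces at its base point. We trivialize $TM$ along the geodesic $\exp(t\xi)$ by parallel transport and put $\Lambda=\sqrt{\Rr_\xi}$. Orthogonally to this geodesic, the differential of the normal exponential map is described by the Jacobi fields
\begin{equation}\label{eq:jacobifields}
J(t)=\cosh(t\Lambda)\,v+\frac{\sinh(t\Lambda)}{\Lambda}\,(\eta-\Ss_\xi v),\qquad v\in T,\quad\eta\in\nu,\quad\eta\perp\xi .
\end{equation}

\begin{proposition}\label{prop:minimizing}
The normal exponential map of $P_W$ is a diffeomorphism onto $M$, and $P_W$ is calibrated. In particular, $P_W$ is volume-minimizing.
\end{proposition}

\begin{proof}
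Let $\xi=xz^*$ and $\mathcal K=\Hom_\FF(E,\Pi\cap x^\perp)\subset T$. By \eqref{eq:jacobi} and Proposition~\ref{prop:shape}, both $\Lambda$ and $\Ss_\xi$ vanish on $\mathcal K$. So $J(t)=v$ if $v\in\mathcal K$ and $\eta=0$.

On the orthogonal complement $\mathcal K'$ of $\R\xi\oplus\mathcal K$ we have $\Lambda\geq1$. Put $T'=T\cap\mathcal K'$. For $v\in T'$, any $\eta$ and $t>0$, equation \eqref{eq:jacobifields} gives
\begin{equation}\label{eq:Bt}
\pr_{T'}\frac{\Lambda\sinh t}{\sinh(t\Lambda)}\,J(t)=B_tv,\qquad B_t=\sinh t\,\big(\pr_{T'}\Lambda\coth(t\Lambda)-\Ss_\xi\big)\big|_{T'} .
\end{equation}
The operator applied to $J(t)$ here has norm at most one on $\mathcal K'$. Moreover, $B_t\geq\cosh t-\sinh t\,\Ss_\xi$ on $T'$. The latter operator has the eigenvalues $e^{t}$ and $e^{-t}$, each with multiplicity $m$, and all its other eigenvalues equal $\cosh t$. Hence
\[
B_t\geq e^{-t}\qquad\text{and}\qquad\det B_t\geq1 .
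\]

The first inequality gives $|v|\leq e^t|J(t)|$ for all fields \eqref{eq:jacobifields}. So $J(t)=0$ implies $v=0$ and then $\eta=0$, and the normal exponential map is a local diffeomorphism. Consider a partial lift to the normal bundle of a path of finite length in $M$. Along it the length of the normal vector is bounded, by the Gauss lemma. By the last estimate, its base point then travels a finite distance in the complete manifold $P_W$. So paths can be lifted, and the normal exponential map is a covering. It is a diffeomorphism because $M$ is simply connected.

Let $\pi\colon M\to P_W$ be the resulting projection, so that $d\pi(J(t))=v$. By \eqref{eq:Bt}, the differential $d\pi$ is a map of norm at most one followed by $\id_{\mathcal K}\oplus B_t^{-1}$. Since $\det B_t\geq1$, the pull-back under $\pi$ of the volume form of $P_W$ is a closed form of comass one. It calibrates $P_W$ in the sense of \cite{HL82}.
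\end{proof}

\begin{proposition}
If $P_W$ is inhomogeneous, then the tubes around it are not isoparametric.
\end{proposition}

\begin{proof}
Let $k$ be the codimension. We expand the determinant of the fields \eqref{eq:jacobifields} at $t=0$, using $\tr\Ss_\xi=0$ and $\tr\Ss_\xi^2=2m$. The volume density along $\exp(t\xi)$ is
\[
t^{k-1}\Big(1+\big(-m+\tfrac12\tr_T\Rr_\xi+\tfrac16\tr_\nu\Rr_\xi\big)t^2+O(t^3)\Big),
\]
where $\tr_T$ and $\tr_\nu$ are the traces over $T$ and $\nu$. Its logarithmic derivative is the mean curvature of the tubes, and it is analytic in $t>0$. If the tubes are isoparametric, then the coefficient of $t^2$ is therefore constant. Since $\tr_T\Rr_\xi+\tr_\nu\Rr_\xi=-\rho$, it follows that $\tr_\nu\Rr_\xi$ is constant. Summing over an orthonormal basis of $\nu$ and using \eqref{eq:gauss}, we see that the scalar curvature is constant. By Proposition~\ref{prop:homogeneity}, $P_W$ is then homogeneous.
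\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:hypersurface}]
Let $\FF=\C$ and $(p,q)=(2,3)$. Choose a basis $v_1,v_2$ of an isotropic complex plane in $z^\perp$, and put $W=v_1\R+v_2\R$ and $W'=v_1\C+v_2\R$. By Proposition~\ref{prop:homogeneity}, the $11$-dimensional manifold $N=P_{W'}$ is homogeneous. It contains $P_W$ as a properly embedded hypersurface.

Let $\xi$ be a unit normal of $P_W$ in $N$ and $\eta$ a unit normal of $N$ in $M$. The shape operator of $P_W$ in $N$ is $\Ss_\xi$. So $P_W$ has the constant principal curvatures $1,-1,0$ in $N$, with multiplicities $2,2,6$.

At a point of $F_{z\C}$ we have $\xi=(w'_-,0)$ for some $w'\in W'$. By Proposition~\ref{prop:shape}, the shape operator of $N$ maps $\xi$ to a unit vector. Since $N$ is minimal, the Gauss equation gives
\[
\Ric_N(\xi,\xi)=\rho-K(\xi,\eta)-1 .
\]
By \eqref{eq:gauss} this is not constant, because $P_W$ has non-constant scalar curvature. By the Riccati equation, the mean curvature of the parallel hypersurfaces of $P_W$ in $N$ has derivative $\tr\Ss_\xi^2+\Ric_N(\xi,\xi)$ at distance zero. Hence $P_W$ is not isoparametric in $N$.
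\end{proof}

\section{Completeness of CPC submanifolds}\label{sec:complete}

In this section we prove Theorem~\ref{thm:complete}. Thus $M$ is now an arbitrary Riemannian symmetric space, with curvature tensor $R$. We fix distinct numbers $\lambda_1,\dots,\lambda_g$ and multiplicities. We call a submanifold \emph{admissible} if it is a CPC submanifold with these principal curvatures, or a hypersurface with a unit normal field for which it has these principal curvatures. In both cases the second fundamental form $h$ has constant length and parallel trace.

We work with orthonormal frames of $M$ adapted to the submanifold. By an \emph{expression of order $j$} we mean a polynomial in the components of $R,h,\nabla h,\dots,\nabla^jh$ whose coefficients depend only on the fixed data. For $j=-1$ only the components of $R$ occur. Since $R$ is parallel, the derivatives of its components along the submanifold have order $0$. So differentiation raises the order by at most one.

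The equations of Gauss, Codazzi and Ricci, together with the Ricci identity, show that
\begin{equation}\label{eq:symmetric}
\text{$\nabla^jh$ is symmetric in its $j+2$ tangent arguments, up to terms of order $j-2$}
\end{equation}
for $j\geq1$. As the trace of $h$ is parallel, it follows that the rough Laplacian $\Delta\nabla^jh$ has order $j$ for every $j\geq0$. The next lemma iterates the identity of Simons \cite{Si68}.

\begin{lemma}\label{lem:bounds}
For each $j$ there is a constant that bounds $|\nabla^jh|$ at every point of every admissible submanifold.
\end{lemma}

\begin{proof}
We show by induction that $|\nabla^jh|^2$ equals an expression $f_j$ of order $j-1$. For $j=0$ it is constant. For the inductive step we use
\[
|\nabla^{j+1}h|^2=\tfrac12\Delta f_j-\langle\Delta\nabla^jh,\nabla^jh\rangle .
\]
The last term has order $j$, and $\Delta f_0=0$. For $j\geq1$, the product rule expresses $\Delta f_j$ through $R,h,\dots,\nabla^{j-1}h$, their first derivatives and their Laplacians. All of these have order at most $j$. This completes the induction. The components of $R$ are bounded, so the bounds follow by a second induction.
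\end{proof}

\begin{lemma}\label{lem:finite}
Let $j=\max\{g-1,1\}$. On admissible submanifolds, the components of $\nabla^jh$ are expressions of order $j-1$.
\end{lemma}

\begin{proof}
Let $\xi$ be a normal vector of the frame and $\mu(t)=\prod_i(t-\lambda_i)$. The eigenprojections $\pi_1,\dots,\pi_g$ of $\Ss_\xi$ are fixed polynomials in $\Ss_\xi$. The differential of the matrix function $\mu$ at $\Ss_\xi$ is $X\mapsto\sum_i\mu'(\lambda_i)\pi_iX\pi_i$.

Differentiate the identity $\mu(\Ss_\xi)=0$ a total of $j$ times along a geodesic of the submanifold with initial velocity $v$, keeping $\xi$ parallel in the normal bundle. Since $\mu'(\lambda_i)\neq0$, we find that $\langle(\nabla^j_{v,\dots,v}h)(\pi_i\,\cdot,\pi_i\,\cdot),\xi\rangle$ has order $j-1$. By polarization and \eqref{eq:symmetric}, the same holds for $\langle\nabla^jh,\xi\rangle$ whenever the same $\pi_i$ is applied to two of its $j+2$ arguments. Now insert $\id=\sum_i\pi_i$ in every argument. Since $j+2>g$, each resulting term contains some $\pi_i$ twice.
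\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:complete}]
Let $j$ be as in Lemma~\ref{lem:finite} and $n=\dim P$. A \emph{state} of an admissible submanifold is an adapted frame together with the components of $h,\dots,\nabla^{j-1}h$ in this frame. It is a point of $O(M)\times\R^N$, where $O(M)$ is the orthonormal frame bundle.

Consider a geodesic of the submanifold whose initial velocity has coordinates $a\in\R^n$ in the frame, and transport the frame along it by the tangent and normal connections. By the formulas of Gauss and Weingarten and by Lemma~\ref{lem:finite}, the state follows the flow of $\sum_ia_iE_i$. Here $E_1,\dots,E_n$ are fixed analytic vector fields on $O(M)\times\R^N$ that are invariant under the isometries of $M$. Let $\Psi_\sigma(a)\in M$ be the base point of the time one flow of $\sum_ia_iE_i$ starting at $\sigma$. If $\sigma$ is a state of an admissible submanifold, then $\Psi_\sigma$ coincides near $0$ with the exponential map of this submanifold. So the submanifold is analytic, and its germ is determined by $\sigma$, that is, by its jet of order $j+1=\max\{g,2\}$.

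By Lemma~\ref{lem:bounds}, all states lie in a set that is compact modulo isometries. The differential of $\Psi_\sigma$ at $0$ is isometric. Hence there is $\varepsilon>0$, independent of the state $\sigma$, such that $\Psi_\sigma$ is an analytic immersion of the ball $|a|<\varepsilon$. Near $0$ this immersion is admissible and its radial curves are geodesics of the induced metric. By analyticity, both properties hold on the whole ball.

Now consider the space of germs of admissible submanifolds, with the sheaf topology. It is Hausdorff by analyticity. Let $\widetilde P$ be the connected component that contains the germs of $P$. With the induced metric, $\widetilde P$ is an admissible immersed submanifold that contains $P$ as an open subset. By the previous paragraph, every unit speed geodesic of $\widetilde P$ can be continued for time $\varepsilon$ beyond each of its points. Therefore $\widetilde P$ is complete.
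\end{proof}

\end{document}
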